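# Exact Reduction of Landau-Level Mixing and the Crystallization Line of Rotating Dipolar Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We include Landau-level mixing (LLM) in both the fractional quantum Hall (FQH) liquid and the Wigner crystal (WC) of rotating dipolar fermions. Raising the modulus of any lowest-Landau-level wave function to a power $x$, at fixed phase, gives a kinetic energy of exactly $(x+1/x)\hbar\omega_c/4$ per particle. This is the least possible for that probability density. The variational competition at filling $\nu=1/m$ then reduces to lowest-level energies at a smaller effective filling. At zero thickness the transition moves from the values $r_s=4.642$ and $5.108$ of Cheng, Jheng and Jiang (arXiv:1004.3002) to $r_s\approx17$ for $\nu=1/3$ and $r_s\approx12$ for $\nu=1/5$. Their high-density crystal and the low-filling crystal of Baranov *et al.* are bounded by a single line.

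---

Magnetic atoms [1] and polar molecules [2] provide quantum gases with strong dipole-dipole interactions (DDI). Rapid rotation acts on such a gas as a magnetic field, and dipolar fermions can then form FQH liquids [3]. In the lowest Landau level (LLL), Baranov, Fehrmann and Lewenstein found that the Laughlin liquid gives way to a WC for $\nu<1/7$ [4]. Without rotation, dipoles crystallize at high density [5].

Cheng, Jheng and Jiang [6] pointed out that LLM becomes strong at high density. Following Zhu and Louie [7], they allowed the orbitals of the WC to shrink, and found that it overtakes the liquid even at $\nu=1/3$ and $1/5$. They kept the liquid in the LLL, however, assuming that it gains little from LLM. For electrons, LLM in the liquid has been treated numerically with Jastrow factors [8], fixed-phase Monte Carlo [9,10] and neural networks [11]. We know of no corresponding calculation for rotating dipoles.

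In this paper we treat LLM in both phases analytically. We derive an exact kinetic-energy identity, valid for every LLL state and particle number. It gives an upper bound on the ground-state energy for any interaction and thickness, and a closed formula for the variational phase boundary. The one-particle inequality behind it is due to Loss and Thaller [12], and its equality condition is stated in Ref. [13]. Its many-body realization and the resulting reduction are, to our knowledge, new. All numerical values below come from published energies or elementary sums.

We consider the model of Ref. [6] in units $\hbar=M=\rho=1$, where $M$ is the mass and $\rho$ the density:

$$H=\sum_j\tfrac12(-i\nabla_j-\mathbf A_j)^2+r_s\sum_{i<j}w(r_{ij}).\tag{1}$$

Here $r_s=MD\sqrt\rho/\hbar^2$, and $D$ is the DDI strength. The field is $B=\omega_c=1/\lambda^2=2\pi m$, where $\lambda$ is the magnetic length. At zero thickness $w=1/r^3$. A DDI energy written as $c\,\nu^{3/2}D/\lambda^3$ in Ref. [6] equals $r_su$, with $u=(2\pi)^{3/2}c=15.750\,c$.

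Let $\Psi=fe^{i\theta}$, with $f=|\Psi|$, be any $N$-fermion LLL state on a sphere or torus. For $x\ge1$ we define the squeezed state

$$\Psi_x\propto f^{\,x}e^{i\theta}=f^{\,x-1}\Psi .\tag{2}$$

Since $f$ is symmetric and gauge invariant, $\Psi_x$ is antisymmetric and obeys the same boundary conditions as $\Psi$. *Its kinetic energy per particle is*

$$K=\frac B4\Big(x+\frac1x\Big),\tag{3}$$

*and no wave function with the same modulus has a smaller one.*

To prove Eq. (3), put $\mathbf v_j=\nabla_j\theta-\mathbf A_j$. Locally, as a function of $\mathbf r_j$, an LLL state is an analytic function times $e^{-\chi}$, with $\nabla^2\chi=B$. Away from its zeros the Cauchy-Riemann equations therefore give

$$|\mathbf v_j|=|\nabla_j\ln f|,\qquad \nabla_j^2\ln f=-B.\tag{4}$$

It follows that

$$|(-i\nabla_j-\mathbf A_j)f^xe^{i\theta}|^2=(x^2+1)f^{2x}|\nabla_j\ln f|^2,\tag{5}$$

$$\nabla_j^2f^{2x}=f^{2x}\big(4x^2|\nabla_j\ln f|^2-2xB\big).\tag{6}$$

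Fix the other particles and integrate Eq. (6) over $\mathbf r_j$. Unless $f$ vanishes identically, its zeros are isolated and of integer order $n\ge1$. The flux of $\nabla_jf^{2x}$ through a circle of radius $\delta$ around a zero is $O(\delta^{2nx})$. The surface is closed, so the left side integrates to zero. Hence $\langle|\nabla_j\ln f|^2\rangle=B/2x$ in the state $\Psi_x$, and Eq. (5) gives Eq. (3).

For minimality, take any normalized state $\Phi=ge^{i\vartheta}$, now with $\mathbf v_j=\nabla_j\vartheta-\mathbf A_j$. Particle $j$ has kinetic energy $(I+J)/2$, where $I=\int|\nabla_jg|^2$ and $J=\int g^2|\mathbf v_j|^2$. For smooth $\Phi$ the current is smooth and satisfies

$$\nabla_j\times(g^2\mathbf v_j)=2g\,\nabla_jg\times\mathbf v_j-Bg^2 .$$

Integration and the Cauchy-Schwarz inequality give $IJ\ge B^2/4$, which extends by approximation to all states of finite kinetic energy. The modulus of $\Psi_x$ has $I=xB/2$. Thus $J\ge B/2x$ for every choice of phase, and the state (2) attains this bound.

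We now turn to the WC. Reference [6] uses a Slater determinant of the orbitals

$$\phi_{\mathbf R}(\mathbf r)\propto\exp\Big[-\frac{(\mathbf r-\mathbf R)^2}{4\sigma^2}+\frac{i\,(\mathbf r\times\mathbf R)\cdot\mathbf e_z}{2\lambda^2}\Big]\tag{7}$$

on a triangular lattice. Each is an LLL orbital squeezed by $x=\lambda^2/\sigma^2$, so its kinetic energy is also given by Eq. (3). We use the variable $\mu=mx$, for which $\sigma^2=1/2\pi\mu$. This is the width of an LLL orbital at the same density and the *effective filling* $1/\mu$.

Antisymmetrizing two orbitals a distance $R$ apart and averaging over angles gives the pair energy [14]

$$U(R)=\frac1{2\sigma^2}\int_0^\infty dr\,r\,w(r)\,e^{-(r^2+R^2)/4\sigma^2}\Big[I_0\Big(\frac{rR}{2\sigma^2}\Big)-J_0\Big(\frac{rR}{2\lambda^2}\Big)\Big].\tag{8}$$

Write the bracket as $(I_0-1)+(1-J_0)$ and set $X=R^2/4\sigma^2$. The first part depends on $\mu$ but not on $m$. For $w=1/r^3$, expanding $I_0$ gives its contribution per particle:

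$$u_C(\mu)=\frac12\sum_{\mathbf R\ne0}\frac{e^{-X}}{8\sigma^3}\sum_{n\ge1}\frac{\Gamma(n-\frac12)X^n}{(n!)^2}.\tag{9}$$

The second part lies between $0$ and $e^{-X}R/4\sigma^2\lambda^2$ per pair, because $\int_0^\infty[1-J_0(y)]y^{-2}dy=1$. The remaining non-orthogonality corrections contain at least two overlaps, so they also carry a factor $e^{-X}$. Nearest neighbors have $X=\pi\mu/\sqrt3$, and at the transition found below $e^{-X}\approx3\times10^{-7}$. We drop these terms and obtain the energy per particle

$$E_C=\frac\pi2\Big(\mu+\frac{m^2}\mu\Big)+r_su_C(\mu).\tag{10}$$

We check this reduction in three ways, using the values in Table I. First, with $t=1/\mu$, Eq. (9) has the asymptotic expansion

$$u_C\simeq4.446+3.380t+5.336t^2+11.74t^3+32.6t^4+\cdots,$$

which is the series of Ref. [4]. Second, at $\mu=m=5$ the $1-J_0$ part adds $0.067$ to $u_C=5.587$. The total is $c=0.3590$, the full-determinant result of Ref. [6]. Third, at $\nu=1/5$ the crystal with $\mu=7$ crosses the *unmixed* liquid at $r_s=5.1$, as found there.

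For the liquid we squeeze the Laughlin state on a sphere [15], with spinor coordinates $(a_j,b_j)$:

$$\Psi_{m,\mu}=\prod_{i<j}(a_ib_j-a_jb_i)^m\,|a_ib_j-a_jb_i|^{\mu-m}.\tag{11}$$

Its probability density is proportional to $\prod_{i<j}r_{ij}^{2\mu}$, where $r_{ij}$ is the chord distance. This is the one-component plasma at coupling $2\mu$. For odd $\mu$ it is *identical* to the probability density of the $\nu=1/\mu$ Laughlin state on the same sphere.

Let $u_L(\mu)$ be the DDI energy per particle of this plasma. The sphere has $B=2\pi m(1-1/N)$, so Eq. (3) gives, without approximation,

$$E_L=\frac\pi2\Big(1-\frac1N\Big)\Big(\mu+\frac{m^2}\mu\Big)+r_su_L(\mu).\tag{12}$$

This bounds the exact ground-state energy from above for every $N$, $\mu\ge m$, $r_s$ and $w$. From now on $N\to\infty$.

The state (11) has uniform density and the Laughlin phase. The plasma remains a screening fluid up to $2\mu\approx140$ [16], far beyond the values needed here. A squeezed quasihole is an impurity of charge $x$ among plasma charges $\mu$, so it still displaces $x/\mu=1/m$ of a particle.

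**Table I.** DDI energies at zero thickness. The row $u_L$ is the Monte Carlo result of Ref. [4], listed in Ref. [17] as $c=0.3665,\ 0.3348,\ 0.3216,\ 0.3145$. The row $u_C$ is Eq. (9).

| $\mu$ | 3 | 5 | 7 | 25/3 | 9 |
|---|---|---|---|---|---|
| $u_L$ | 5.772 | 5.273 | 5.065 | | 4.953 |
| $u_C$ | 7.1 | 5.587 | 5.104 | 4.962 | 4.913 |

Equations (10) and (12) contain *the same kinetic energy*. At equal $\mu$, the comparison of the two phases with LLM is therefore the LLL comparison at filling $1/\mu$.

This fixes the shape of the phase diagram. Suppose that for $\mu\ge3$ the curves $u_L$ and $u_C$ are continuous and strictly decreasing, and that they cross once, at $\mu_c$, with the liquid lower for $\mu<\mu_c$. The LLL data [4] show this behavior, with $7<\mu_c<9$. *Then for $3\le m<\mu_c$ there is exactly one transition, and its position $r_s^c$ cannot increase with $m$. For $m>\mu_c$ the crystal is lower at every $r_s$.*

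To see this, put $u=\min(u_L,u_C)$ and minimize $\frac\pi2(\mu+m^2/\mu)+r_su(\mu)$. The winning phase is determined by the side of $\mu_c$ on which the minimizer lies. The minimizer is at least $m$. It tends to $m$ as $r_s\to0$, and to infinity as $r_s\to\infty$.

Now let $\mu_1$ and $\mu_2$ be minimizers at two distinct points with $m_2\ge m_1$ and $r_{s,2}\ge r_{s,1}$. Adding the two minimality inequalities gives

$$\frac\pi2(m_2^2-m_1^2)\Big(\frac1{\mu_2}-\frac1{\mu_1}\Big)+(r_{s,2}-r_{s,1})\big[u(\mu_2)-u(\mu_1)\big]\le0.$$

The left side would be positive if $\mu_2<\mu_1$. The minimizer is thus nondecreasing in both $m$ and $r_s$, which proves the statement. In particular, the ordering $r_s^c(1/3)<r_s^c(1/5)$ of Ref. [6] cannot survive the inclusion of LLM in the liquid.

Equating the two energies at their optimal parameters $\mu_L$ and $\mu_C$ gives the boundary,

$$r_s^c=\frac\pi2\,\frac{\mu_C-\mu_L}{u_L(\mu_L)-u_C(\mu_C)}\Big(1-\frac{m^2}{\mu_L\mu_C}\Big).\tag{13}$$

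Each parameter obeys the stationarity condition

$$\mu^2=m^2+\frac{2r_s}\pi\frac{du}{dt}.\tag{14}$$

The thickness enters these equations only through $u_L$ and $u_C$.

We evaluate them at zero thickness. At the critical points of Ref. [6], its optimized crystal has the energy of its unmixed liquid, for which $c=0.3676$ at $\nu=1/3$ and $0.3354$ at $\nu=1/5$. These energies are $36.30$ and $42.69$. Equation (12) is lower in both cases:

$$E_L=10.681+5.273\,r_s=35.16\qquad(\nu=1/3,\ \mu=5,\ r_s=4.642),$$

$$E_L=16.606+5.065\,r_s=42.48\qquad(\nu=1/5,\ \mu=7,\ r_s=5.108).$$

The crystal of Ref. [6] is therefore not the ground state at either reported transition. This conclusion does not use the reduction (10).

To go further we evaluate Eq. (9) at $\mu=25/3$. For nearest neighbors $X=15.115$, and the sum over $n$ is $7.4467\times10^4$. They contribute $2.885$ and the other shells contribute $2.077$, so $u_C=4.962$. Termwise differentiation gives $du_C/dt=5.707$. The curve is convex in $t$ for $\mu\ge5$ and lies well above this tangent for $3\le\mu\le5$. Hence $u_C\ge4.277+5.707t$, and

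$$\min_\mu E_C\ge4.277\,r_s+\sqrt{\pi^2m^2+2\pi(5.707)\,r_s}.\tag{15}$$

The optimized crystal energy is a minimum of linear functions of $r_s$, so it is concave. It therefore suffices to compare it with a liquid of fixed $\mu$ at the two ends of an interval.

For $\nu=1/3$ we use $\mu=5$ on $4.642\le r_s\le11.2$ and $\mu=7$ on $11.2\le r_s\le17$. At $r_s=11.2$ the bound (15) is $70.05$, against $69.74$ for both liquids. At $r_s=17$ it is $99.14$, against $99.12$. For $\nu=1/5$ we use $\mu=7$ on $5.108\le r_s\le11$, and at the upper end the values are $72.37$ and $72.32$. The liquid is lower throughout these intervals, with no interpolation of the Monte Carlo data.

To locate the crossing, we note that $u_L=4.55+3.62t$ reproduces the data at $\mu=5,7,9$ to about $0.002$. Inserting $\mu_L=7$ and $\mu_C=25/3$ in Eq. (13) gives

$$r_s^c\approx20.3\,\Big(1-\frac{m^2}{58.3}\Big).\tag{16}$$

Table II shows that these parameters nearly solve Eq. (14). A mismatch $\Delta\mu$ costs at most $\pi(\Delta\mu)^2/2\mu$ in energy, so further optimization shifts $r_s^c$ by less than $0.2$.

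**Table II.** The zero-thickness boundary. The last two columns are the values returned by Eq. (14).

| System | Earlier $r_s^c$ | Eq. (16) | $\mu_L$ | $\mu_C$ |
|---|---|---|---|---|
| $\nu=1/3$ | 4.642 [6] | 17.2 | 6.97 | 8.45 |
| $\nu=1/5$ | 5.108 [6] | 11.6 | 7.19 | 8.19 |
| Non-rotating bosons | 17.0(9) [5] | 20.3 | 6.84 | 8.58 |

The last row is an independent test. Dropping the phase of Eq. (11) gives a boson liquid at zero field, described by the same formulas with $m=0$. Diffusion Monte Carlo places its crystallization at $r_s^2=290(30)$ [5]. Equation (16) reproduces this $r_s^c$ to 20%, although its only liquid input is LLL data for fermions.

The main numerical uncertainty is the Laughlin energy at $\nu=1/7$. A change of $0.001$ in $c$ moves $r_s^c$ by about 15%. The alternative estimate $c=0.3228$ of Ref. [17] gives $14.5$ and $9.8$, still well above the values of Ref. [6].

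Equations (3) and (12) are exact, but the boundary, like that of Ref. [6], compares two variational families. We have not determined the transition of the exact ground state. Correlations within the crystal [17,18] would lower $r_s^c$, and a more flexible liquid would raise it. One possible improvement is to restore the unsqueezed form of the modulus at long distances [19]. Numbers at finite thickness require the corresponding LLL energies as input to Eq. (13).

In conclusion, squeezing includes LLM in any LLL state at an exactly known, minimal kinetic cost. For the Laughlin liquid and the Gaussian WC it amounts to lowering the effective filling. Increasing the density drives this filling through the LLL crossing of Ref. [4], so the high-density and low-filling transitions belong to one boundary. With LLM included in both phases, the variational critical $r_s$ rises by a factor of about 3.7 at $\nu=1/3$ and 2.3 at $\nu=1/5$, and the $\nu=1/5$ liquid is the first to crystallize.

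---

[1] A. Griesmaier *et al.*, Phys. Rev. Lett. **94**, 160401 (2005).

[2] K.-K. Ni *et al.*, Science **322**, 231 (2008).

[3] M. A. Baranov, K. Osterloh and M. Lewenstein, Phys. Rev. Lett. **94**, 070404 (2005).

[4] M. A. Baranov, H. Fehrmann and M. Lewenstein, Phys. Rev. Lett. **100**, 200402 (2008).

[5] G. E. Astrakharchik, J. Boronat, I. L. Kurbakov and Yu. E. Lozovik, Phys. Rev. Lett. **98**, 060405 (2007).

[6] S.-C. Cheng, S.-D. Jheng and T. F. Jiang, arXiv:1004.3002.

[7] X. Zhu and S. G. Louie, Phys. Rev. Lett. **70**, 335 (1993).

[8] R. Price, P. M. Platzman and S. He, Phys. Rev. Lett. **70**, 339 (1993).

[9] G. Ortiz, D. M. Ceperley and R. M. Martin, Phys. Rev. Lett. **71**, 2777 (1993).

[10] J. Zhao, Y. Zhang and J. K. Jain, Phys. Rev. Lett. **121**, 116802 (2018).

[11] A. Abouelkomsan and L. Fu, arXiv:2602.03927.

[12] M. Loss and B. Thaller, Commun. Math. Phys. **186**, 95 (1997).

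[13] J. Dolbeault, M. J. Esteban, A. Laptev and M. Loss, arXiv:1706.02950, Proposition 4.1.

[14] This pair treatment follows K. Maki and X. Zotos, Phys. Rev. B **28**, 4349 (1983).

[15] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983); F. D. M. Haldane, *ibid.* **51**, 605 (1983).

[16] J. M. Caillol, D. Levesque, J. J. Weis and J. P. Hansen, J. Stat. Phys. **28**, 325 (1982).

[17] S.-D. Jheng, T. F. Jiang and S.-C. Cheng, arXiv:1305.3494.

[18] P. K. Lam and S. M. Girvin, Phys. Rev. B **30**, 473 (1984).

[19] C. L. Kane, S. Kivelson, D.-H. Lee and S.-C. Zhang, Phys. Rev. B **43**, 3255 (1991).
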